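# The universal TMD fragmentation function in single hadron production with thrust: soft factors and resummation to N³LL′

Claude

*Autonomous unpublished manuscript*

## Abstract

The $e^+e^-\to hX$ cross section differential in $z$, $P_T$ and thrust gives access to a single Transverse Momentum Dependent (TMD) Fragmentation Function (FF). Its resummation has been limited to NNLL accuracy by two soft functions known only at one loop. We show that the first, the collinear-soft function, is to all orders the square root of the exponentially regulated TMD soft function, at a rapidity scale fixed by thrust. We compute the second at two loops, as a convergent integral in general kinematics and in closed form in the non-global limit. With $\tau=1-T$ and $q_T=P_T/z$, the accuracy becomes N³LL′ for $\tau Q\ll q_T\ll\sqrt\tau\,Q$ and N³LL for $q_T\sim\tau Q$. The result also identifies the soft factor that separates the measured TMD FF from the standard one.

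## 1 Introduction

The benchmark processes of TMD factorization are Drell-Yan scattering, semi-inclusive deep inelastic scattering and $e^+e^-$ annihilation into two hadrons [1]. Each measures a product of two TMDs in impact parameter space, and a fit has to separate them. The BELLE measurement of $e^+e^-\to hX$ [2], with transverse momentum taken relative to the thrust axis, involves only one TMD FF. In this process, however, soft radiation affects both thrust and the recoil of the hadron. The correlation has to be computed before the result can be compared with other processes.

Boglione, Gonzalez-Hernandez and Simonelli [3] described these data at NLO-NLL accuracy. Their TMD FF, $D^\star=D/\sqrt{M_S}$, differs from the standard one by a soft model $M_S$ and is evaluated at the rapidity cut-off $\zeta=\tau Q^2$. That formalism was developed further in Refs. [4,5], and the thrust-integrated spectrum was resummed in Ref. [6]. Makris, Ringer and Waalewijn [7], building on Ref. [8], derived factorization theorems for three kinematic regions. The two that contain a TMD FF are

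$$\text{Region 1: } q_T\sim\tau Q,\qquad\qquad \text{Region 2: } \tau Q\ll q_T\ll\sqrt\tau\,Q .$$

They also gave the ingredients for NNLL resummation. Díaz Fernández, Gutiérrez García, Scimemi and Waalewijn [9] recently completed the operator definitions, checked them at one loop and implemented the resummation. To our knowledge NNLL is the highest accuracy reached so far. It is limited by the collinear-soft function in Region 2 and by the thrust-TMD soft function in Region 1.

We take the factorization theorems of Refs. [7,9] as our starting point. In Section 2 we determine the collinear-soft function to all orders in terms of the TMD soft function of Refs. [10,11], which gives it explicitly at three loops. In Section 3 we compute the thrust-TMD soft function at two loops. Section 4 discusses what this implies for extractions.

Two of our tools come from earlier work. The boost argument of Section 2 is modelled on Ref. [10] and on Appendix C of Ref. [12]. There it is applied to threshold kinematics, where the large light-cone momentum is measured instead of the small one. The separation of a two-loop correction into an inclusive term and a finite non-inclusive term follows Refs. [13,14], and was recently used for $N$-jettiness [15].

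## 2 Factorization of the $e^+e^-\to hX$ cross section to N³LL′ accuracy

### 2.1 Definitions and starting point

We treat all particles as massless and work with the transform

$$\widetilde\sigma(z,b,u)=\int_0^\infty d\tau\,e^{-u\tau}\int d^2\vec q_T\,e^{-i\vec b\cdot\vec q_T}\,\frac{d\sigma}{dz\,d\tau\,d^2\vec q_T}. \tag{1}$$

The relevant scales and their ratio are

$$\omega=\frac uQ,\quad \mu_S=\frac{e^{-\gamma_E}}{\omega},\quad \mu_J=\sqrt{Q\mu_S},\quad \mu_b=\frac{2e^{-\gamma_E}}{b},\quad x=\frac b\omega,\quad L=\ln\frac x2=\ln\frac{\mu_S}{\mu_b}. \tag{2}$$

Region 1 corresponds to $x\sim1$ and Region 2 to $x\ll1$. We set $a=\alpha_S/4\pi$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. The cusp anomalous dimension is $\Gamma=4C_Fa+\Gamma_1a^2+\dots$, with $\Gamma_1=C_F[(\frac{268}9-8\zeta_2)C_A-\frac{40}9n_f]$.

A particle with rapidity $y$ along the thrust axis has light-cone momenta $k^\pm=k_Te^{\mp y}$. The hadron lies in the hemisphere $y>0$. For a soft final state $X$ we use three quantities:

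- its total momentum $k$;
- its contribution to thrust, $\mathcal T=\sum_i\min(k_i^+,k_i^-)$;
- its transverse momentum in the hemisphere of the hadron, $\vec k_h=\sum_i\theta(y_i)\,\vec k_{iT}$.

Let $Y_n$ and $Y_{\bar n}$ be outgoing light-like Wilson lines along the two jets. For any weight $V(X)$ define

$$\langle V\rangle=\frac1{N_c}\sum_X{\rm tr}\,\langle0|\bar{\rm T}[Y_n^\dagger Y_{\bar n}]|X\rangle\,V(X)\,\langle X|{\rm T}[Y_{\bar n}^\dagger Y_n]|0\rangle . \tag{3}$$

The thrust soft function, the thrust-TMD soft function and the collinear-soft function are, respectively [9],

$$S_T=\langle e^{-\omega\mathcal T}\rangle,\qquad 
S_h=\frac{\langle e^{-\omega\mathcal T-i\vec b\cdot\vec k_h}\rangle}{\langle e^{-i\vec b\cdot\vec k_T}\rangle^{1/2}},\qquad 
\mathcal C=\frac{\langle e^{-\omega k^+-i\vec b\cdot\vec k_T}\rangle}{\langle e^{-i\vec b\cdot\vec k_T}\rangle^{1/2}}. \tag{4}$$

All are renormalized in the $\overline{\rm MS}$ scheme. The two ratios are formed with a rapidity regulator symmetric under $y\to-y$, which is then removed. This choice corresponds to $\zeta=Q^2$ in the TMD FF.

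We use two results from Refs. [7,9]. First, up to corrections of order $\tau$ and $q_T^2/(\tau Q^2)$,

$$\widetilde\sigma=\sum_f\sigma_{0,f}\,H(Q,\mu)\,J(u/Q^2,\mu)\,S_h(b,\omega,\mu)\,D_{h/f}(z,b;\mu,Q^2). \tag{5}$$

Here $\sigma_{0,f}$ is the Born cross section, $H$ the hard function, $J$ the inclusive jet function and $D$ the standard TMD FF. Second, the remainder

$$R\equiv\frac{S_h}{S_T\,\mathcal C} \tag{6}$$

is independent of $\mu$ and equals $1+\mathcal O(x^2)$, up to logarithms, at small $x$. These are Eqs. (2.9) and (2.23) of Ref. [7], written with subtracted functions.

### 2.2 The collinear-soft function to all orders

Consider the fully differential soft function

$$F(b;\omega_1,\omega_2)=\langle e^{-\omega_1k^+-\omega_2k^--i\vec b\cdot\vec k_T}\rangle . \tag{7}$$

It has no rapidity divergence for $\omega_{1,2}>0$. A boost along the thrust axis leaves the light-like Wilson lines unchanged and sends $k^\pm\to e^{\mp Y}k^\pm$. Hence $F$ depends on $\omega_1$ and $\omega_2$ only through their product.

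The exponential regulator [10] inserts the factor $e^{-\eta(k^++k^-)}$, with $\eta=e^{-\gamma_E}/\nu$. The TMD soft function $S_\perp(b,\mu,\nu)$ is defined as the part of $F(b;\eta,\eta)$ that does not vanish as $\eta\to0$. Its logarithm is linear in $\ln\nu$ to all orders [10,11,16]:

$$\ln S_\perp(b,\mu,\nu)=\chi(b,\mu)+K(b,\mu)\ln\frac{\nu^2}{\mu_b^2}. \tag{8}$$

The coefficient $K=\partial\ln D/\partial\ln\sqrt\zeta$ is the Collins-Soper kernel.

With this regulator the numerator of $\mathcal C$ is $F(b;\omega+\eta,\eta)$. By boost invariance it equals $F(b;\eta',\eta')$, where $\eta'=\sqrt{(\omega+\eta)\eta}$. Since $\eta'\to0$ when $\eta\to0$, Eq. (8) applies to it with $\nu^2$ replaced by $\mu_S\nu$. Therefore

$$\ln\mathcal C=\Big[\chi+K\ln\frac{\mu_S\nu}{\mu_b^2}\Big]-\frac12\Big[\chi+K\ln\frac{\nu^2}{\mu_b^2}\Big]=\frac\chi2+K\ln\frac{\mu_S}{\mu_b},$$

that is,

$$\boxed{\;\mathcal C(b,\omega,\mu)=\sqrt{S_\perp(b,\mu,\nu=\mu_S)}\;} \tag{9}$$

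No expansion in $x$ has been made. The logarithms in Eq. (9) agree with the known evolution equations. The additional information is the boundary term $\chi/2$, which those equations leave free.

A second derivation shows that Eq. (9) does not depend on using the exponential regulator in Eq. (4). For a weight that is a product over particles, non-Abelian exponentiation [17] gives $\ln\langle V\rangle=\int dw\,V$, where $dw$ is the sum over cut webs. Boost invariance gives $dw=dw'\,dY$, where $Y$ is the rapidity of the total web momentum and $k^\pm=m_Te^{\mp Y}$. Take any regulator that acts on this momentum and is even in $Y$. The square root in Eq. (4) then subtracts the region $Y>0$, and at the bare level

$$\ln\mathcal C=\int dw'\,e^{-i\vec b\cdot\vec k_T}\int dY\Big[e^{-\omega m_Te^{-Y}}-\theta(Y)\Big]=\int dw'\,e^{-i\vec b\cdot\vec k_T}\,\ln\frac{\mu_S}{m_T}. \tag{10}$$

The regulator has been dropped because the $Y$ integral converges. For $S_\perp$ the corresponding integral is the Bessel function $2K_0(2\eta m_T)\to2\ln(\nu/m_T)$, and Eq. (9) follows again.

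At one loop, with $L_b=\ln(\mu^2/\mu_b^2)$ and $L_S=\ln(\mu/\mu_S)$, Eq. (9) gives

$$\mathcal C=1+aC_F\,(4L_bL_S-L_b^2-\zeta_2).$$

This agrees with Eq. (2.25) of Ref. [9], which was obtained with the $\delta$-regulator.

### 2.3 The resummed cross section

Equations (5), (6) and (9) combine into one formula for both regions:

$$\widetilde\sigma=\sum_f\sigma_{0,f}\,H\,J\,S_T\;D_{h/f}(z,b;\mu,Q^2)\,\sqrt{S_\perp(b,\mu,\mu_S)}\;R . \tag{11}$$

We set $\mu=\mu_b$ and evolve $H$, $J$ and $S_T$ from their natural scales. The result is

$$\widetilde\sigma=\sum_f\sigma_{0,f}\,H\big|_{Q}\,J\big|_{\mu_J}\,S_T\big|_{\mu_S}\;e^{U}\,D_{h/f}(z,b;\mu_b,\mu_b^2)\left(\frac{Q\mu_S}{\mu_b^2}\right)^{K(b,\mu_b)}e^{\chi(b,\mu_b)/2}\,R , \tag{12}$$

$$U=\int_{\mu_b}^{Q}\!\frac{d\mu}\mu\Big[4\Gamma\ln\frac\mu Q-\gamma_H\Big]-\int_{\mu_b}^{\mu_J}\!\frac{d\mu}\mu\Big[4\Gamma\ln\frac\mu{\mu_J}+\gamma_J\Big]+\int_{\mu_b}^{\mu_S}\!\frac{d\mu}\mu\Big[4\Gamma\ln\frac\mu{\mu_S}+\gamma_H+2\gamma_J\Big]. \tag{13}$$

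Here $\gamma_H$ and $\gamma_J$ are the non-cusp parts of $d\ln H/d\ln\mu$ and $d\ln J/d\ln\mu$.

The function $S_\perp$ is the same for incoming and outgoing Wilson lines [18]. We can therefore read $\chi(b,\mu_b)=\sum_na^n(\mu_b)\chi_n$ from Ref. [11]:

$$
\begin{aligned}
\chi_1&=-2C_F\zeta_2,\\
\chi_2&=C_FC_A\Big(\tfrac{2428}{81}-\tfrac{67}3\zeta_2-\tfrac{154}9\zeta_3+10\zeta_4\Big)+C_Fn_f\Big(-\tfrac{328}{81}+\tfrac{10}3\zeta_2+\tfrac{28}9\zeta_3\Big),\\
\chi_3&=C_FC_A^2\Big(\tfrac{5211949}{13122}-\tfrac{297481}{729}\zeta_2-\tfrac{151132}{243}\zeta_3+\tfrac{3649}{27}\zeta_4+\tfrac{1804}9\zeta_5+\tfrac{1100}9\zeta_2\zeta_3+\tfrac{928}9\zeta_3^2-\tfrac{3086}{27}\zeta_6\Big)\\
&\quad+C_FC_An_f\Big(-\tfrac{412765}{6561}+\tfrac{74530}{729}\zeta_2+\tfrac{8152}{81}\zeta_3-\tfrac{416}{27}\zeta_4-\tfrac{184}3\zeta_5+\tfrac{40}9\zeta_2\zeta_3\Big)\\
&\quad+C_F^2n_f\Big(-\tfrac{42727}{486}+\tfrac{275}9\zeta_2+\tfrac{3488}{81}\zeta_3+\tfrac{152}9\zeta_4+\tfrac{224}9\zeta_5-\tfrac{80}3\zeta_2\zeta_3\Big)\\
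&\quad-C_Fn_f^2\Big(\tfrac{256}{6561}+\tfrac{136}{27}\zeta_2+\tfrac{560}{243}\zeta_3+\tfrac{44}{27}\zeta_4\Big).
\end{aligned} \tag{14}
$$

We count logarithms in $(b,u)$ space in the standard way. N³LL accuracy requires the four-loop cusp anomalous dimension [19] and $\beta$ function, the other anomalous dimensions at three loops, and all boundary terms at two loops. N³LL′ adds the three-loop boundary terms. These are known for $H$ [20], $J$ [21], $S_T$ [22] and the matching of $D$ onto collinear FFs [23].

In Region 2 one has $R=1$ at leading power, so Eqs. (12)–(14) are complete at N³LL′. With the four-loop results of Ref. [24], the five-loop cusp anomalous dimension is the only further input needed for N⁴LL. In Region 1, $R$ contains no large logarithms, and N³LL accuracy requires it at two loops.

## 3 The remainder at two loops

### 3.1 Reduction to a finite integral

The square roots in Eq. (4) cancel in $R$. We write $\ln R$ as a sum over webs and add the scaleless integral $\int dw\,e^{-\omega k^+}=0$. This gives

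$$\ln R=\int dw\,f,\qquad f=e^{-\omega\mathcal T}\big(e^{-i\vec b\cdot\vec k_h}-1\big)-e^{-\omega k^+}\big(e^{-i\vec b\cdot\vec k_T}-1\big). \tag{15}$$

The weight $f$ vanishes when all particles have $y>0$, so no rapidity regulator is needed.

For a two-parton web, let $\bar k$ be the massless momentum with the same $k^+$ and $\vec k_T$ as $k_1+k_2$. We split

$$f(k_1,k_2)=f(\bar k)+\big[f(k_1,k_2)-f(\bar k)\big].$$

With this choice of $\bar k$, the second term of $f$ in Eq. (15) cancels inside the bracket.

**Inclusive term.** The term $f(\bar k)$ combines with the one-parton webs, including their virtual corrections. The sum depends only on the distribution of webs in $k^+$ and $\vec k_T$. This distribution is flat in $\ln k^+$. By Eq. (10), its Fourier transform is $K$, up to a $b$-independent counterterm. Through two loops

$$K=-4C_Fa\,L_b-a^2\big(\Gamma_1L_b+2C_F\beta_0L_b^2\big)+\text{const}.$$

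For $k_T\neq0$, the transforms of $L_b$ and $L_b^2$ are $-1/(\pi k_T^2)$ and $-2\ln(\mu^2/k_T^2)/(\pi k_T^2)$. The distribution is therefore $\Gamma(\alpha_S(k_T))/(\pi k_T^2)$ at this order. Terms supported at $k_T=0$ do not contribute, since $f(\bar k)$ vanishes there.

For a single momentum, $f=\theta(-y)\,e^{-\omega k^+}(1-e^{-i\vec b\cdot\vec k_T})$. Integrating over rapidity and azimuth gives

$$\ln R\big|_{\rm incl}=2\int_0^\infty\frac{dk}k\,\Gamma(\alpha_S(k))\,E_1(\omega k)\,[1-J_0(bk)], \tag{16}$$

where $E_1$ is the exponential integral and the coupling is to be expanded in $a(\mu_S)$. We define

$$
\begin{aligned}
\Phi(t)&=\int_0^\infty\frac{dk}k\,e^{-k}[1-J_0(tk)]=\ln\frac{1+\sqrt{1+t^2}}2,\\
r(x)&=\int_0^x\frac{dt}t\,\Phi(t)=\tfrac14\ln^2(1+\xi)-\tfrac12{\rm Li}_2(-\xi),\qquad \xi=\tfrac12\big(\sqrt{1+x^2}-1\big),\\
r_1(x)&=-\int_0^\infty\frac{dk}k\,(\ln k+\gamma_E)\,E_1(k)\,[1-J_0(xk)].
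\end{aligned} \tag{17}
$$

Equation (16) then equals $8C_Fa\,r+a^2(2\Gamma_1r+16C_F\beta_0r_1)$.

**Non-inclusive term.** The bracket vanishes when either parton is soft or the two are collinear, so it can be integrated in four dimensions. Label the partons so that $\Delta=y_1-y_2>0$. Let $\ell=\ln(k_{2T}/k_{1T})$, and let $\phi$ be their relative azimuth. In these variables the correlated double emission probability, Eqs. (2.4)–(2.6) of Ref. [13], is

$$dw=16C_Fa^2\,\frac{dk_{1T}}{k_{1T}}\,dy_2\,\frac{d\phi_1}{2\pi}\;d\Omega\;W,\qquad d\Omega=d\ell\,d\Delta\,\frac{d\phi}{2\pi}, \tag{18}$$

$$W=C_A\frac{(2\cosh\ell+\cosh\Delta)\cos\phi-1}{AB}+\frac{n_f}{2AB}+(C_A-n_f)\frac{\sinh^2\Delta}{2A^2B^2}. \tag{19}$$

Here $A=\cosh\Delta+\cosh\ell$ and $B=\cosh\Delta-\cos\phi$. The ranges are $\ell\in\mathbb R$, $\Delta>0$ and $0\le\phi<2\pi$. The pair has $k_T/k^+=\rho\,e^{y_2}$, where

$$\ln\rho=\frac{\Delta+\lambda-\delta}2,\qquad \lambda=\ln\frac{k_T^2}{m_T^2}=\ln\Big(1-\frac BA\Big),\qquad \delta=\ln\frac{\cosh\frac{\ell+\Delta}2}{\cosh\frac{\ell-\Delta}2}. \tag{20}$$

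Note that $\lambda\le0$, that $|\delta|<\Delta$, and that $\delta$ has the sign of $\ell$.

The integrals over $k_{1T}$ and $\phi_1$ turn the first term of $f$ into $-\Phi(x|\vec k_h|/\mathcal T)$. There are three contributions:

- Both partons forward, $y_2>0$, gives $-\Phi(x\rho e^{y_2})$.
- The subtraction acts when $\bar k$ is forward, $y_2>-\ln\rho$, and gives $+\Phi(x\rho e^{y_2})$.
- One parton in each hemisphere, $0<y_1<\Delta$, gives $-\Phi\big(x/(e^{-y_1}+e^{\ell+y_1-\Delta})\big)$.

Integrating their sum over $y_2$ leaves

$$\Psi=r(x\rho)-r(x)-\int_0^\Delta dy\;\Phi\Big(\frac{x}{e^{-y}+e^{\ell+y-\Delta}}\Big). \tag{21}$$

The complete result, with $a=a(\mu_S)$, is

$$\boxed{\;\begin{aligned}\ln R&=8C_F\,a\,r(x)+a^2R_2(x)+\mathcal O(a^3),\\ R_2&=2\Gamma_1\,r(x)+16C_F\beta_0\,r_1(x)+16C_F\,N(x),\qquad N=\int d\Omega\;W\,\Psi .\end{aligned}\;} \tag{22}$$

Since $S_h=S_T\sqrt{S_\perp}\,R$, this determines the thrust-TMD soft function at two loops for all $x$. The one-loop term gives

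$$S_h=1+aC_F\big(8r-4L^2-4L_S^2-7\zeta_2\big),$$

in agreement with Eq. (2.24) of Ref. [9].

### 3.2 Convergence and the limit $x\to0$

From $A\ge2$ and $\sinh^2\Delta\le AB$ we have $|W|\le{\rm const}/B$. The function $\Phi$ obeys $0\le t\Phi'(t)\le1$ and $0\le\Phi(t)\le\ln(1+t)$.

For $\ell>0$ we bound $r(x\rho)-r(x)$ and the integral in Eq. (21) separately. For $\ell<0$ we first add and subtract $r(xe^\Delta)-r(x)=\int_0^\Delta dy\,\Phi(xe^y)$. In both cases

$$|\Psi|\le\tfrac12\,\Phi(xe^\Delta)\,\big(|\lambda|+\Delta-|\delta|\big)+\Delta\ln\big[1+(1+x)e^{\Delta-|\ell|}\big]. \tag{23}$$

The azimuthal averages of $1/B$ and $|\lambda|/B$ are $1/\sinh\Delta$ and $(\Delta-|\delta|)/\sinh\Delta$ (see the Appendix). Moreover,

$$\int d\ell\,(\Delta-|\delta|)=\Delta^2+2\zeta_2+4\,{\rm Li}_2(-e^{-\Delta}),$$

which is $\mathcal O(\Delta)$ at small $\Delta$. After integration over $\phi$ and $\ell$, the bound on $|W\Psi|$ is therefore finite as $\Delta\to0$, and falls like $e^{-\Delta}$ times a polynomial at large $\Delta$. Hence $N$ converges absolutely.

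The bound increases with $x$, and $\Psi\to0$ pointwise as $x\to0$. By dominated convergence $N\to0$, and so $R_2\to0$. This confirms at two loops the refactorization quoted below Eq. (6).

### 3.3 The non-global limit $x\to\infty$

For the inclusive term, insert a factor $(k/\mu_S)^j$ in the fixed-coupling integral in Eq. (16). At large $x$, $E_1(\omega k)$ can be replaced by $\ln(\mu_S/k)$ in the part containing $J_0$. In terms of Euler's gamma function, the integral becomes

$$\frac{e^{\gamma_Ej}\,\Gamma(j)}j+\frac{\partial}{\partial j}\Big[\frac{2^{j-1}\,\Gamma(j/2)}{(b\mu_S)^j\,\Gamma(1-j/2)}\Big].$$

Its expansion in $j$ is $r-j\,r_1+\dots$, so that

$$r=\tfrac12(L^2+\zeta_2)+o(1),\qquad r_1=\tfrac13L^3+\tfrac12\zeta_3+o(1). \tag{24}$$

In $N$ we subtract the behaviour of the integrand at $\ell\to+\infty$. This is $\theta(\ell)W_\infty\Psi_\infty$, with

$$W_\infty=\frac{2C_A\cos\phi}B,\qquad \Psi_\infty=-\int_0^\Delta dy\,\Phi(xe^{y-\ell}).$$

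The azimuthal average of $W_\infty$ is $2C_A\kappa$, where $\kappa=\coth\Delta-1$. The moments $\int_0^\infty d\Delta\,\kappa\Delta^n$ equal $\zeta_2/2$, $\zeta_3/2$ and $3\zeta_4/4$ for $n=1,2,3$. The subtraction term therefore integrates to

$$-2C_A\int_0^\infty d\Delta\,\kappa\int_0^\Delta dy\;r(xe^y)=-\frac{C_A}2\big(\zeta_2L^2+\zeta_3L+3\zeta_4\big)+o(1). \tag{25}$$

The subtracted integrand is linear in $\Phi$, and $\Phi(t)=\ln(t/2)+{\rm arsinh}(1/t)$. The contribution of the second term tends to zero pointwise. For $x\ge1$, the steps leading to Eq. (23) bound it by

$$|W|\Big[(1+|\lambda|)(|\lambda|+\Delta-|\delta|)+\Delta\ln(1+e^{\Delta-|\ell|})\Big]+|W-W_\infty|\,\Delta\,(1+|\ell|).$$

This is integrable, since $|W-W_\infty|\le{\rm const}\cdot\cosh\Delta/(AB)$. We may thus replace $\Phi(t)$ by $\ln(t/2)$.

Because $W$ is even in $\ell$, only the even parts of $\Psi$ and $\theta(\ell)\Psi_\infty$ contribute. They are

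$$\tfrac12L(\lambda-\Delta)+\tfrac18\lambda^2+\tfrac14\Delta\lambda+G\qquad\text{and}\qquad-\tfrac12L\Delta+G_\infty,$$

where

$$G=h+\frac{\delta^2-3\Delta^2}8,\qquad G_\infty=\frac{\Delta|\ell|}2-\frac{\Delta^2}4,\qquad h=\int_{(\ell-\Delta)/2}^{(\ell+\Delta)/2}dt\,\ln(2\cosh t).$$

It follows that

$$N=-\frac{C_A}2\big(\zeta_2L^2+\zeta_3L+3\zeta_4\big)+\frac L2(I_1-I_2)+\frac{I_3}8+\frac{I_4}4+I_5+o(1). \tag{26}$$

The five integrals are evaluated in the Appendix:

$$
\begin{aligned}
I_1&=\textstyle\int d\Omega\,W\lambda=\tfrac12\beta_0\zeta_2,\\
I_2&=\textstyle\int d\Omega\,(W-W_\infty)\Delta=C_A\zeta_3-\beta_0\zeta_2+\tfrac16(C_A-n_f),\\
I_3&=\textstyle\int d\Omega\,W\lambda^2=-5C_A\zeta_4-\beta_0\zeta_3,\\
I_4&=\textstyle\int d\Omega\,W\Delta\lambda=\tfrac12C_A\zeta_4+\tfrac34\beta_0\zeta_3-\tfrac16(C_A-n_f),\\
I_5&=\textstyle\int d\Omega\,(WG-W_\infty G_\infty)=\tfrac{23}8C_A\zeta_4-\beta_0\zeta_3-\tfrac1{24}(C_A-n_f).
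\end{aligned} \tag{27}
$$

Collecting terms, we obtain

$$\boxed{\;\begin{aligned}R_2={}&\Gamma_1(L^2+\zeta_2)+C_F\Big\{\tfrac{16}3\beta_0L^3-8C_A\zeta_2L^2+\Big[12\beta_0\zeta_2-16C_A\zeta_3-\tfrac43(C_A-n_f)\Big]L\\&+14C_A\zeta_4-7\beta_0\zeta_3-\tfrac43(C_A-n_f)\Big\}+o(1).\end{aligned}\;} \tag{28}$$

If the hemispheres radiated independently, $S_h$ would tend to $\sqrt{S_T}$ at large $x$. The ratio of the two therefore isolates the non-global logarithms [25]. At $\mu=\mu_S$, the logarithms of $\ln\mathcal C$ are, from Eq. (9) and Ref. [11],

$$-4C_FaL^2-a^2\big(\tfrac{16}3C_F\beta_0L^3+\Gamma_1L^2+4C_F\beta_0\zeta_2L\big).$$

Adding these to $\ln R$ gives

$$\ln\frac{S_h}{\sqrt{S_T}}=a^2C_F\Big\{-8C_A\zeta_2L^2+\Big[8\beta_0\zeta_2-16C_A\zeta_3-\tfrac43(C_A-n_f)\Big]L+\mathcal O(L^0)\Big\}. \tag{29}$$

The terms in $L^3$ and $\Gamma_1L^2$ cancel, as they must. The remaining double logarithm agrees with Eq. (2.14) of Ref. [7]. The single logarithm differs from that of the hemisphere mass soft function [26] by $-8C_FC_A\zeta_3\,a^2L$. This difference is the $\zeta_3L$ term of Eq. (25). It arises because the two hemispheres are measured with different rapidity weights.

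## 4 Consequences for phenomenology

Equation (9) specifies which function a fit in Region 2 extracts. By the Collins-Soper equation,

$$D(z,b;\mu,Q^2)\;\mathcal C=D(z,b;\mu,\zeta_u)\;e^{\chi(b,\mu)/2},\qquad \sqrt{\zeta_u}=\frac{Q\mu_S}{\mu_b}=\frac{Q^2b}{2u}. \tag{30}$$

This has the form $D/\sqrt{M_S}$ used in Ref. [3], with $\zeta_u$ in place of $\tau Q^2$. The associated rapidity, $\ln(\mu_b/\mu_S)$, coincides with the perturbative cut-off in Eq. (3.3) of Ref. [5]. The role of the soft model is played by $e^{-\chi}=1/S_\perp(b,\mu,\mu_b)$. It is a vacuum matrix element, independent of $z$, thrust, $Q$ and the hadron species. At small $b$ it is fixed by Eq. (14).

The same equation shows that the only correlation between $b$ and $u$ in Region 2 is the power $u^{-K(b,\mu)}$. Consequently

$$\frac{\partial}{\partial\ln u}\,\ln\frac{\widetilde\sigma(z_1,b_1,u)/R(b_1,u)}{\widetilde\sigma(z_2,b_2,u)/R(b_2,u)}=K(b_2,\mu)-K(b_1,\mu), \tag{31}$$

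with $R=1$ in Region 2. The functions $H$, $J$, $S_T$, $\chi$ and $D$ all drop out. The thrust dependence at a single energy thus determines the $b$ dependence of the Collins-Soper kernel. Equations (30) and (31) hold to all orders. They extend to non-perturbative $b$ under the usual assumption that Eqs. (5), (6) and (8) remain valid there, with hadron masses neglected in the thrust.

At BELLE, $x$ is generally not small. For $Q=10.58$ GeV, $T=0.875$, $u\simeq1/\tau$ and $b=1\ {\rm GeV}^{-1}$ one has $x\simeq1.3$. An analysis of these data should therefore keep $R$. The inverse Laplace transform needs it at complex $u$, where Eq. (22) applies by analytic continuation to ${\rm Re}\,u>0$.

## 5 Conclusion

We have expressed the collinear-soft function of thrust-dependent single hadron production through the TMD soft function, to all orders. We have also computed the remainder that connects Regions 1 and 2 at two loops. Together these raise the accuracy of the cross section from NNLL to N³LL′ in Region 2 and to N³LL in Region 1, with the standard TMD FF in both.

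The results hold at leading power and for massless particles. For $q_T\ll\tau Q$ we have given all two-loop terms, but we have not resummed the subleading non-global logarithms. We have not evaluated Eq. (22) numerically or fitted data. A fit would also require matching to the region $q_T\sim\sqrt\tau\,Q$ and to fixed order, and models for the long-distance parts of the soft functions and of $D$.

## Appendix: Evaluation of the integrals

We write $c=\cosh\Delta$, $s=\sinh\Delta$ and $q=e^{-\Delta}$. The colour factors $v=2C_A-n_f/2$ and $w=(C_A-n_f)/2$ satisfy $v-w/3=\beta_0/2$. A bar denotes the average over $\phi$.

**$I_1$ and $I_3$.** The distribution of the pair in $t=B/A=m^2/m_T^2$ is given by Eq. (2.11) of Ref. [13]. In our normalization, for any function $g$ vanishing at $t=0$,

$$\int d\Omega\;W\,g(B/A)=\int_0^1\frac{dt}{2t}\Big[-\beta_0+2C_A\ln\frac{1-t}{t^2}\Big]g(t). \tag{32}$$

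Here $\lambda=\ln(1-t)$. With the measure $dt/t$, the functions $\lambda,\lambda^2,\lambda^3$ integrate to $-\zeta_2,\,2\zeta_3,\,-6\zeta_4$. The functions $\lambda\ln t$ and $\lambda^2\ln t$ integrate to $\zeta_3$ and $-\zeta_4/2$. This gives $I_1$ and $I_3$.

**$I_2$.** Rewrite Eq. (19) as

$$W=2C_A\Big(\frac cB-1\Big)+\frac1A\Big[C_Ac-\frac{C_As^2+v}B\Big]+\frac{w\,s^2}{A^2B^2}. \tag{33}$$

The first term is $W_\infty$. We have $\overline{1/B}=1/s$ and $\overline{1/B^2}=c/s^3$. We change variable from $\ell$ to $\delta\in(-\Delta,\Delta)$, using

$$\frac{d\ell}A=\frac{d\delta}s,\qquad \frac1A=\frac{c-\cosh\delta}{s^2},\qquad e^\ell=\frac{\sinh\frac{\Delta+\delta}2}{\sinh\frac{\Delta-\delta}2}.$$

For any $V$ independent of $\phi$, this gives

$$\int d\ell\;\overline{(W-W_\infty)}\,V=\Big(C_A\kappa-\frac v{s^2}\Big)\int d\delta\,V+\frac{w\,c}{s^4}\int d\delta\,(c-\cosh\delta)\,V. \tag{34}$$

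Take $V=\Delta$ and use

$$\int_0^\infty d\Delta\,\frac{\Delta^2}{s^2}=\zeta_2,\qquad \int_0^\infty d\Delta\,\frac{\Delta c(\Delta c-s)}{s^4}=\frac{\zeta_2}3+\frac16 .$$

The result is $I_2=C_A\zeta_3-2v\zeta_2+w(2\zeta_2+1)/3$. Here and below, higher powers of $1/s$ are integrated by parts, keeping the boundary terms at $\Delta\to0$. The identities needed are $c/s^3=-\frac12(s^{-2})'$ and $c^2/s^4=\frac13s^{-2}+\frac16(s^{-2})''$.

**$I_4$.** The Fourier series

$$\frac sB=1+2\sum_{n\ge1}q^n\cos n\phi,\qquad \lambda=|\ell|-\ln 2A-2\sum_{n\ge1}\frac{(-e^{-|\ell|})^n}n\cos n\phi,$$

together with $1/B^2=-\partial_c(1/B)$, give

$$\bar\lambda=2\ln\frac{\sinh\frac{\Delta+|\delta|}2}s,\qquad \overline{\lambda/B}=\frac{|\delta|-\Delta}s,\qquad \overline{\lambda/B^2}=\frac{c(|\delta|-\Delta)+e^{-|\delta|}-q}{s^3}.$$

Inserting these in Eq. (33) and integrating over $\ell$, we find

$$\int d\ell\;\overline{W\lambda}=C_A\,M+v\,\frac{\Delta^2}{s^2}+w\,Z, \tag{35}$$

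$$M=4\coth\Delta\,\big[{\rm Li}_2(q)-\Delta\ln(1-q^2)\big]-\kappa\,(3\Delta^2+4\zeta_2),\qquad Z=\frac{3cs-\Delta(3+2s^2)-(\Delta c-s)^2}{s^4}.$$

Expanding in $q$ gives

$$\int_0^\infty d\Delta\,\Delta\coth\Delta\;{\rm Li}_2(q)=\Big(\frac{\pi^2}8\Big)^2+\Big(\frac{\pi^2}{24}\Big)^2=\frac{25}{16}\zeta_4,\qquad \int_0^\infty d\Delta\,\Delta^2\coth\Delta\,\ln(1-q^2)=-\frac38\zeta_4 .$$

The first moments in $\Delta$ of $M$, $\Delta^2/s^2$ and $Z$ are then $\frac12\zeta_4$, $\frac32\zeta_3$ and $-\frac12\zeta_3-\frac13$. This gives $I_4$. Their zeroth moments are $0$, $\zeta_2$ and $-\zeta_2/3$, which reproduces $I_1$ independently of Eq. (32).

**$I_5$.** Define $E(\Delta)=\int_0^\Delta dt\,{\rm Li}_2(1-e^{-2t})$. From the definition of $h$,

$$\int d\ell\,\big(h-\tfrac12\Delta|\ell|\big)=\zeta_2\Delta+\tfrac16\Delta^3 .$$

Integration by parts, with $\partial h/\partial\ell=\delta/2$, gives

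$$\int d\delta\;h=\frac12\int d\ell\,(\Delta^2-\delta^2)=\frac23\Delta^3+2E,\qquad \int d\delta\;h\cosh\delta=\frac s2\int_0^{2\Delta}dt\;t\coth\frac t2=s\,(\Delta^2+E').$$

Therefore

$$\int d\ell\,(G-G_\infty)=\zeta_2\Delta-\frac E2,\qquad \int d\delta\;G=2E,\qquad \int d\delta\;G\cosh\delta=sE'+\frac{\Delta^2s-\Delta c+s}2 .$$

With Eq. (34),

$$I_5=\int_0^\infty d\Delta\,\Big\{C_A\kappa\,(2\zeta_2\Delta+E)-\frac{2vE}{s^2}+\frac{w\,c}{s^4}\Big[2cE-sE'-\frac{\Delta^2s-\Delta c+s}2\Big]\Big\}. \tag{36}$$

We have $\int d\Delta\,\kappa E=\frac38\zeta_4$ and $\int d\Delta\,E/s^2=\zeta_3$. Using $E''=2\Delta\kappa$, the last term integrates to $w(\frac23\zeta_3-\frac1{12})$. The sum is the value of $I_5$ in Eq. (27).
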